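\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\mathbb{E}}
\newcommand\I{\mathbb{I}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\renewcommand\H{\mathbb{H}}
\newcommand\SD{\operatorname{SD}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[An asymptotic formula for sum-difference exponents]{An asymptotic formula for sum-difference exponents with boundedly many slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $R$ of boundedly many rational slopes, Tao conjectured and Li proved that $2-\SD(R;s)$ is comparable to $1/D$, where $D$ is the rational complexity of $s$ relative to $R$. We find the leading constant for every $R$. Writing $h$ for logarithmic height, we show that $\SD(R;s)=2-c(R)/h(s)+O_R(\log^2h(s)/h(s)^2)$, where $c(R)$ is an explicit projective invariant. The estimate is uniform in the slopes, and gives an asymptotic formula whenever $D/h(R)\to\infty$. For example, $2-\SD(\{0,1,2,\infty\};s)\sim 1/(4D)$.
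\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sum-difference exponents}

A \emph{slope} is an element of $\Q\cup\{\infty\}$. Put $\pi_r(x,y)\coloneqq x+ry$ for $r\in\Q$, and $\pi_\infty(x,y)\coloneqq y$. If $R$ is a finite set of slopes and $s\notin R$ is another slope, then $\SD(R;s)$ denotes the smallest constant for which
\begin{equation}\label{sdef}
\H[\pi_sZ]\le \SD(R;s)\max_{r\in R}\H[\pi_rZ]
\end{equation}
for all finitely supported random variables $Z$ in $\Q^2$. Here $\H$ is Shannon entropy. This constant is unchanged when a projective transformation $\phi\in\mathrm{PGL}_2(\Q)$ is applied to $R$ and $s$, and it is at most $2$ once $|R|\geq2$.

Bourgain \cite{bourgain} and Katz and Tao \cite{kt1,kt2} used upper bounds on these exponents to bound the dimension of Kakeya sets from below. The arithmetic Kakeya conjecture predicts that $\SD(R;-1)$ can be brought arbitrarily close to $1$ by taking $R$ large; see \cite{green,pz}. We are concerned with the opposite situation, in which $|R|$ is bounded and the exponent is close to $2$.

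\subsection{Asymptotic behavior}

Normalize $R=\{0,1,\infty,r_1,\dots,r_k\}$. Following Tao \cite{tao}, the \emph{rational complexity} $D=D(R;s)$ is the least positive integer such that $s$ is a quotient of two polynomials in $r_1,\dots,r_k$ of total degree at most $D$ whose coefficients are integers of size at most $2^D$. The main theorem of \cite{tao} states that
\[
D^{-k-1}\ll_k 2-\SD(R;s)\ll_k D^{-1}\log(2+D),
\]
and that the true order is $1/D$ when $k=0$. Tao conjectured the order $1/D$ for all $k$. This was proved by Li \cite[Theorem 1]{li}, who showed that
\begin{equation}\label{li}
\frac{c_k}{D}\le 2-\SD(R;s)\le\frac{6(3k+1)\log 2}{D}
\end{equation}
with an explicit $c_k>0$. For three slopes, Tao also gave a variational lower bound, prompted by the gaussian shapes seen in the experiments of \cite{gdm}. Shin \cite{shin} sharpened it to
\begin{equation}\label{shin}
\SD\left(\{0,1,\infty\};\frac ab\right)\geq 2-\frac{\log(4/3)}{\log(a^2-ab+b^2)+\log(4/3)}
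\end{equation}
for coprime $a,b$, and conjectured equality. The case $a/b=-1$ of \eqref{shin} was also found by Zong \cite{zong}.

We replace \eqref{li} by an asymptotic formula, for an arbitrary set of slopes. The leading constant is defined as follows.

\begin{definition}[Heights]\label{cdef}
For a slope $r=a/b$ in lowest terms (with $\infty=1/0$), put $u_r\coloneqq(b,a)\in\Z^2$ and $h(r)\coloneqq\log\max(|a|,|b|)$. Write $r_i=a_i/a_0$ with $\gcd(a_0,\dots,a_k)=1$, and put $h(R)\coloneqq\log(2\max_i|a_i|)$. Finally, put
\begin{equation}\label{cr}
c(R)\coloneqq\max_w\ \inf_{\phi,\Sigma}\ \sum_{r\in R}w_r\log\big(u_{\phi(r)}^T\Sigma u_{\phi(r)}\big),
\end{equation}
where $w$ ranges over probability vectors on $R$, $\phi$ over $\mathrm{PGL}_2(\Q)$, and $\Sigma$ over real positive definite $2\times2$ matrices of determinant $1$.
\end{definition}

The maximum exists by upper semicontinuity. The infimum is the least height in the orbit of a weighted configuration of points, a type of quantity familiar from arithmetic invariant theory \cite{zhang,maculan}.

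\begin{example}\label{ex}
We have
\[
c(\{0,1,\infty\})=\log\frac2{\sqrt3},\qquad c(\{0,1,2,\infty\})=\frac12\log2 .
\]
The lower bounds are in Lemma \ref{weights}. For the first upper bound use the form $\frac2{\sqrt3}(x^2-xy+y^2)$. For the second, take $\Sigma=I$ and map the four slopes to $\{0,\infty,1,-1\}$, sending the lighter of the pairs $\{0,2\}$, $\{1,\infty\}$ to $\{1,-1\}$.
\end{example}

The following theorem is proved in Section \ref{main-sec}.

\begin{theorem}\label{main}
Let $R$ be a set of $k+3$ slopes containing $0,1,\infty$, and let $s\notin R$. Put $D\coloneqq D(R;s)$ and $B\coloneqq h(R)+\log(2+D)$.
\begin{itemize}
\item[(i)] (Asymptotic formula) We have $c(R)\asymp_kh(R)$ and
\begin{equation}\label{formula}
\frac1{2-\SD(R;s)}=\frac{h(s)}{c(R)}+O_k\left(B\log\left(2+\frac DB\right)\right).
\end{equation}
The same holds with $h(s)$ replaced by $h(R)D$. In particular, for fixed $k$,
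\begin{equation}\label{sim}
2-\SD(R;s)\sim\frac{c(R)}{h(s)}\sim\frac{c(R)}{h(R)}\cdot\frac1D\qquad\text{as }\frac D{h(R)}\to\infty .
\end{equation}
\item[(ii)] (Sharpness of the range) There are pairs $(R,s)$ with $k=1$ and $D\asymp h(R)\to\infty$ for which the first relation in \eqref{sim} fails and the error in \eqref{formula} has the stated order.
\end{itemize}
\end{theorem}

Thus for every fixed $R$, as $h(s)\to\infty$,
\[
\SD(R;s)=2-\frac{c(R)}{h(s)}+O_R\left(\frac{\log^2h(s)}{h(s)^2}\right).
\]
For the four slopes used in \cite{kt1} this becomes
\[
\SD(\{0,1,2,\infty\};s)=2-\frac1{4D}+O\left(\frac{\log^2(2+D)}{D^2}\right).
\]
For $k=0$ it shows that the two sides of \eqref{shin} differ by $O(\log^2(2+D)/D^2)$. We do not prove Shin's conjecture, which would make the error in \eqref{formula} bounded for $k=0$. Nor do we improve \eqref{li} when $D\ll h(R)$.

The lower bound on $\SD(R;s)$ uses gaussians, as in \cite{tao,shin}, except that several lattices must be combined. The upper bound is the main point. It imitates the heat flow proof of the Brascamp--Lieb inequality \cite{cll,bcct,cc}, both at the real place and at the primes. The difficulty is that a near-extremizer of \eqref{sdef} does not come with a lattice on which to run a heat flow. We instead build the noise from the near-extremizer itself, as a linear combination of many samples with random gaussian coefficients. A version of the pinning lemma \cite{montanari,rt} makes such combinations nearly independent whenever their coefficients are independent. Identities between gaussian laws then become identities between entropies.

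\subsection{Notation}

From now on, implied constants and constants named $C,C_0,C_1$ may depend on $k$, but on nothing else. We abbreviate
\[
h\coloneqq h(R),\qquad c\coloneqq c(R),\qquad L\coloneqq2+h(s)+h .
\]
Note that $h\geq\log2$. Random variables are finitely supported, except for gaussians and variables built from them. Mutual information is written $\I(X:Y)$. The entropic Ruzsa distance is $d[X;Y]\coloneqq\H[X'-Y']-\frac12\H[X]-\frac12\H[Y]$, where $X',Y'$ are independent copies of $X,Y$. It is non-negative and obeys the triangle inequality. For any functional $F$ of the law of $Z$, we write $F(Z|U)\coloneqq\E_{U=u}F(Z|U=u)$. Integer parts of vectors are taken coordinatewise.

\section{Heights of slopes}

We first compare rational complexity with height.

\begin{lemma}\label{height}
We have $h(s)=hD+O(h^2+\log(2+D))$. In particular $L\le e^{O(B)}$.
\end{lemma}

\begin{proof}
Multiplying numerator and denominator by $a_0^D$ gives $h(s)\le hD+k\log(D+1)$.

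For the converse let $A\coloneqq|a_j|=\max_i|a_i|$. We claim that any integer $x$ with $|x|\le yA^d$ is the value at $(a_0,\dots,a_k)$ of an integer form of degree $d$ with coefficients of size at most $y+dkA$. This is clear for $d=0$. For $d\geq1$, the $a_i^d$ with $i\neq j$ generate $\Z/A\Z$. Hence $x=\sum_{i\neq j}x_ia_i^d+a_jx'$ with $0\le x_i<A$ and $|x'|\le(y+kA)A^{d-1}$, and the claim follows by induction. Taking $y=2^{d-1}$, and noting that $dkA\le2^{d-1}$ for $d\geq Ch$, we obtain $D\le h(s)/h+O(h)$.
\end{proof}

Fix a maximizer $w$ in \eqref{cr}. Given $(\phi,\Sigma)$, write $q_r\coloneqq u_{\phi(r)}^T\Sigma u_{\phi(r)}$. For $r\neq r'$ we have
\begin{equation}\label{had}
\sqrt{q_rq_{r'}}\,\sin\angle(r,r')=|\det(u_{\phi(r)},u_{\phi(r')})|\geq1,
\end{equation}
where the angle between the two vectors is measured with respect to $\Sigma$.

\begin{lemma}\label{weights}
We have $\log(2/\sqrt3)\le c\le2h$ and $c\geq\frac12h(r)$ for all $r\in R$. Consequently $c\asymp h$. Moreover $\max_rw_r\le\frac12-\theta_0$ for some $0<\theta_0\le\frac18$ depending only on $k$.
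\end{lemma}

\begin{proof}
The pair $(\mathrm{id},I)$ has $q_r\le e^{2h}$ for all $r$, so $c\le2h$. Three angles summing to $\pi$ have product of sines at most $(\sqrt3/2)^3$. By \eqref{had}, $q_0q_1q_\infty\geq(2/\sqrt3)^3$, and uniform weights on $0,1,\infty$ give $c\geq\log(2/\sqrt3)$.

Each $r_i$ is a cross-ratio of $\phi(0),\phi(1),\phi(\infty),\phi(r_i)$. It is therefore a quotient of two integers, each a product of two of the determinants in \eqref{had} and of size at most $(q_0q_1q_\infty q_{r_i})^{1/2}$. Uniform weights on these four slopes give $c\geq\frac12h(r_i)$. Since $h\le\log2+\sum_ih(r_i)$, we get $c\asymp h$.

Given $r\in R$, choose $\phi$ sending $r$ to $\infty$ and the other slopes to integers of size at most $A=e^{O(h)}$. With $\Sigma=\operatorname{diag}(10A,1/(10A))$ we find
\[
c\le(1-2w_r)\log(10A)+0.01 .
\]
As $c>0.14$ and $c\gg h$, this forces $1-2w_r\gg1$.
\end{proof}

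A \emph{pairing} for $w$ is a random unordered pair of distinct slopes that contains each $r$ with probability $2w_r$. If $R$ is partitioned into classes of weight at most $\frac12$, there is a pairing whose two members always lie in different classes. Indeed, lay out the weights class by class on a circle of length $1$, and take a uniformly random pair of antipodal points.

Call $r$ \emph{heavy} if $w_r\geq\theta\coloneqq\theta_0/|R|$. The heavy slopes have total weight at least $1-\theta_0\geq\frac78$, so there are at least three of them. If we subtract $\theta$ from the weights of two heavy slopes, no weight exceeds half of the remaining total. Hence
\begin{equation}\label{heavy}
\text{any given heavy pair has probability at least $2\theta$ in some pairing.}
\end{equation}
Call $(\phi,\Sigma)$ \emph{bounded} if $\Sigma$, and some integer matrix representing $\phi$, have entries of size at most $e^{Ch}$, where $C$ is a sufficiently large constant.

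\begin{proposition}[Optimal position]\label{position}\leavevmode
\begin{itemize}
\item[(i)] There is a finitely supported random bounded pair $(\phi,\Sigma)$ with $\E\log q_r\le c$ for every $r\in R$.
\item[(ii)] There is a bounded pair $(\phi,\Sigma)$ with $0\le2\Sigma_{12}\le\Sigma_{11}\le\Sigma_{22}$ such that
\begin{equation}\label{iso}
\sum_rw_r\log q_r=c,\qquad\sum_r2w_r\Pi_r=\Sigma,\qquad\text{where }\Pi_r\coloneqq\frac{\Sigma u_{\phi(r)}u_{\phi(r)}^T\Sigma}{q_r}.
\end{equation}
Moreover, for each prime $p$, the slopes $r$ with $u_{\phi(r)}$ on any given line modulo $p$ have total weight at most $\frac12$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w'$ be a probability vector close to $w$, so that \eqref{heavy} holds for $w'$ with $\theta/2$ in place of $\theta$. In the infimum for $w'$ we may assume that $\sum_rw'_r\log q_r\le2h$. By \eqref{had} and \eqref{heavy}, we then have $1\le q_rq_{r'}\le e^{O(h)}$ for distinct heavy $r,r'$. So for three heavy slopes, the numbers $q_r$ and the determinants in \eqref{had} are all $e^{O(h)}$. After a change of basis of $\Z^2$, the three vectors $u_{\phi(r)}$ have size $e^{O(h)}$: put two of them in Hermite normal form and use Cramer's rule for the third. The pair $(\phi,\Sigma)$ is then bounded.

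The minimum over the compact set of bounded pairs is a concave function of $w'$. We have just shown that it agrees near $w$ with the infimum in \eqref{cr}. It therefore has a local, and hence global, maximum $c$ at $w$. The minimax theorem gives (i).

For (ii), take a minimizing pair for $w$ and reduce the form $\Sigma$. The eigenvalues of $\Sigma$ are $e^{O(h)}$, so this needs a change of basis of size only $e^{O(h)}$. Differentiating $\sum_rw_r\log q_r-\frac12\log\det\Sigma$ in $\Sigma$ gives the second identity in \eqref{iso}.

Finally, suppose that a line modulo $p$ has weight $\omega$. Replace $\Z^2$ by the corresponding sublattice of index $p$, and $\Sigma$ by $\Sigma/p$. This divides $q_r$ by $p$ for the slopes on the line, and multiplies it by $p$ for the others. Minimality gives $(1-2\omega)\log p\geq0$.
\end{proof}

In Sections \ref{sum-sec}--\ref{bl-sec} we replace $R$ and $s$ by their images under the map $\phi$ of part (ii). The symbols $h,h(s),c,D,B,L$ keep their original values. Thus $|u_r|\le e^{O(h)}$ for $r\in R$, and $|u_s|\le e^{h(s)+O(h)}$. We use the integer forms $\ell_r(z)\coloneqq u_r\cdot z$ in place of the proportional forms $\pi_r$.

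\section{Some entropy sum set estimates}\label{sum-sec}

For random variables $X,Y$ in $\Q^d$, taken independent, put
\[
\Psi(X;Y)\coloneqq\H[X+Y]-\H[Y]=\I(X:X+Y).
\]
The following standard inequalities will be used repeatedly.

\begin{lemma}\label{calc}
Let $Y,Y'$ be independent, and let $P$ be a linear map.
\begin{itemize}
\item[(i)] Both $\Psi(X;Y+Y')$ and $\Psi(PX;PY)$ are at most $\Psi(X;Y)$.
\item[(ii)] $\Psi(X+X';Y)\le\Psi(X;Y)+\Psi(X';Y)$ if $X,X'$ are independent.
\item[(iii)] $\Psi(X+X';Y+Y')\le\Psi(X;Y)+\Psi(X';Y')$ for any coupling of $X,X'$.
\item[(iv)] $\Psi(X;Y)\le\Psi(X;X')+\Psi(X';Y)$.
\item[(v)] $\Psi(X|U;Y)\le\Psi(X;Y)\le\Psi(X|U;Y)+\I(X:U)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is data processing. Parts (ii) and (iv) follow from (i) and the identity $\H[X+X'+Y]-\H[Y]=\Psi(X;X'+Y)+\Psi(X';Y)$ for independent variables. For (iii), apply (i) to the pairs $(X,X')$, $(Y,Y')$ and the addition map, and use subadditivity. Part (v) says that $0\le\I(X+Y:U)\le\I(X:U)$.
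\end{proof}

Note that $\Psi(-X;X)=d[X;X]$. By the triangle inequality, and by (iv) with $X'=-Y$,
\begin{equation}\label{double}
\Psi(\pm X;X)\le2d[X;Y].
\end{equation}
We also need the bound for dilates in \cite[Proposition 2.1(iv)]{tao}: for $Y$ in $\Q$ and a non-zero integer $a$,
\begin{equation}\label{dilate}
\Psi(aY;Y)\le(4+10\lfloor\log_2|a|\rfloor)\,d[Y;Y].
\end{equation}

For $Z$ in $\Q^2$, define the \emph{deficit}
\[
\Delta(Z)\coloneqq\sum_{r\in R}2w_r\H[\ell_rZ]-\H[Z].
\]
For any pairing $\{r,r'\}$ we have
\begin{equation}\label{pair}
\Delta(Z)=\E\,\I(\ell_rZ:\ell_{r'}Z)\geq0 .
\end{equation}
Since there are at least three heavy slopes, \eqref{heavy} shows that for distinct heavy $r,r'$,
\begin{equation}\label{half}
\I(\ell_rZ:\ell_{r'}Z)\ll\Delta(Z),\qquad\H[\ell_rZ]=\tfrac12\H[Z]+O(\Delta(Z)).
\end{equation}
Also $|\Delta(Z|U)-\Delta(Z)|\le\I(Z:U)$ for any $U$.

Fix integer forms $\alpha,\beta$, with coefficients of size at most $e^{O(h)}$, such that $\alpha,\beta,\alpha+\beta$ are non-zero multiples of the forms $\ell_r$ of three distinct heavy slopes.

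\begin{lemma}\label{coords}
Let $\rho\coloneqq\Delta(Z)+d[Z;Z]$. Then $\Psi(\alpha Z;\beta Z)\ll\rho$ and $\H[\ell_sZ]\le\frac12\H[Z]+O(L\rho)$.
\end{lemma}

\begin{proof}
Put $X\coloneqq\alpha Z$ and $Y\coloneqq\beta Z$, so that $d[Y;Y]\le\rho$ by Lemma \ref{calc}(i). Given $X+Y$, the variable $X$ is a translate of $-Y$. Lemma \ref{calc}(v) and \eqref{half} therefore give
\[
\Psi(X;Y)\le\Psi(-Y;Y)+\I(X:X+Y)\ll\rho .
\]
The form $\ell_s$ is proportional to $a\alpha+b\beta$ for non-zero integers $a,b$ of size $e^{O(L)}$. By Lemma \ref{calc}(iii) and (iv),
\[
\H[aX+bY]\le\H[Y]+\Psi(Y;Y)+\Psi(X;Y)+\Psi(aY;Y)+\Psi(bY;Y).
\]
Now use \eqref{double}, \eqref{dilate} and \eqref{half}.
\end{proof}

The next lemma is a version for long paths of the entropic Balog--Szemer\'edi--Gowers lemma of \cite{tao-entropy}. A \emph{resampling chain} is a Markov chain $Z_0,\dots,Z_t$ of copies of $Z$ in which each $Z_i$ is a conditionally independent copy of $Z_{i-1}$ over $\ell_rZ_{i-1}$. The slope $r$ must be heavy, and may depend on $i$.

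\begin{lemma}[Entropic BSG along a path]\label{bsg}
If $t\geq2$ and the first two steps use different slopes, then $\I(Z_t:Z_0)\ll\Delta(Z)$ and
\[
\E_{Z_0=z}\,d[Z_t|Z_0=z;\,Z_t|Z_0=z]\ll t\Delta(Z).
\]
\end{lemma}

\begin{proof}
Write $\Delta\coloneqq\Delta(Z)$ and $M\coloneqq\frac12\H[Z]$. If $r,r'$ are the first two slopes, data processing gives $\I(Z_t:Z_0)\le\I(\ell_rZ_1:\ell_{r'}Z_1)\ll\Delta$.

Run two conditionally independent copies of the chain from $Z_0$. Together they form a resampling chain $Y_0,\dots,Y_{2t}$ with $Y_t=Z_0$. Put $\xi_i\coloneqq Y_i-Y_{i-1}$. Choose two heavy slopes other than the one used at step $i$. For either of them, the projections of $Y_{i-1}$ and $Y_i$ determine $\xi_i$. The four projections together determine $(Y_{i-1},Y_i)$, which has entropy $3M+O(\Delta)$. By submodularity,
\[
\H[\xi_i]\le2M+2M-3M+O(\Delta).
\]
On the other hand $\H[\xi_1,\dots,\xi_{2t}|Y_0]=2tM+O(t\Delta)$. Hence $\I(Y_0:\xi_1,\dots,\xi_{2t})\ll t\Delta$, and so $\H[Y_{2t}-Y_0]\le\H[Z]+O(t\Delta)$. The required average equals $\H[Y_{2t}-Y_0|Z_0]-\H[Z]+\I(Z_t:Z_0)$, and the claim follows.
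\end{proof}

Applying Lemma \ref{coords} to the variables $(Z_2|Z_0=z)$ and averaging, we obtain for every $Z$ the crude bound
\begin{equation}\label{crude}
\H[\ell_sZ]\le\tfrac12\H[Z]+O(L\Delta(Z)).
\end{equation}

\section{A reduction to the smooth case}

We work with a variant of the homogeneous sum-difference constant of Pohoata and Zakharov \cite{pz}.

\begin{definition}
Put $\Gamma(Z)\coloneqq3\H[\ell_sZ]-2\H[Z]$. Let $\lambda\geq2$ be least such that $F(Z)\coloneqq\lambda\Delta(Z)-\Gamma(Z)$ is non-negative for all $Z$.
\end{definition}

By \eqref{crude} we have $\lambda\ll L$, and $\H[Z]\ll L\Delta(Z)$ whenever $\Gamma(Z)\geq0$. Since $\H[\ell_sZ]\le\H[Z]$, the inequality $F(Z)\geq0$ implies $(\lambda+1)\H[\ell_sZ]\le2\lambda\max_r\H[\ell_rZ]$. Thus
\begin{equation}\label{sdlambda}
\frac1{2-\SD(R;s)}\le\frac{\lambda+1}2 .
\end{equation}
Note also that for any $U$,
\begin{equation}\label{gammacond}
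\Gamma(Z|U)\geq\Gamma(Z)-\I(Z:U).
\end{equation}

The aim of this section is to find a near-extremizer that can be added to itself a very large number of times at little cost.

\begin{theorem}[Reduction to the smooth case]\label{smooth}
Let $T\geq1$ be an integer with $\lambda\geq C_0T$, where $C_0$ is sufficiently large, and put $\Lambda\coloneqq T\log(\lambda/T)$. There is a random variable $N$ in $\Q^2$, with $K\coloneqq\Delta(N)>0$, that has the following property. If $W$ is the sum of $2^T$ copies of $N$ and $2^T$ copies of $-N$, all independent, then
\begin{gather}
d[N;N]\ll\Lambda K,\qquad\H[W]\le\H[N]+O(\Lambda K),\qquad\H[W]\ll LK,\label{sm1}\\
\Gamma(N)\geq\lambda K/2,\qquad\lambda\Delta(W)\le\Gamma(N)+O(\Lambda K).\label{sm2}
\end{gather}
\end{theorem}

\subsection{First step: obtaining small doubling}

By the minimality of $\lambda$ there is a $Z$ with $F(Z)<\Delta_0\coloneqq\Delta(Z)$. For any $U$, the inequality $F(Z|U)\geq0$ and \eqref{gammacond} give
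\[
\sum_r2w_r\I(\ell_rZ:U)\le\left(1+\frac1\lambda\right)\I(Z:U)+\frac{\Delta_0}\lambda .
\]
The heavy slopes have weight at least $\frac78$, so one of them satisfies
\[
\I(\ell_rZ:U)\le\tfrac23\I(Z:U)+\Delta_0/\lambda .
\]
Start a resampling chain with two different heavy slopes. At each later step, use the slope that this inequality provides for $(Z,U)=(Z_i,Z_0)$. Then $\I(Z_2:Z_0)\ll\Delta_0$ and $\I(Z_{i+1}:Z_0)\le\frac23\I(Z_i:Z_0)+\Delta_0/\lambda$. So for some $t\ll\log(\lambda/T)$ we have $\I(Z_t:Z_0)\ll T\Delta_0/\lambda$. It follows that
\[
F(Z_t|Z_0)\ll T\Delta_0,\qquad\Delta(Z_t|Z_0)\geq\Delta_0/2 .
\]
Put $\Lambda'\coloneqq C\Lambda$ and
\[
\tau(N_1,N_2)\coloneqq\sum_{i=1}^2\big(F(N_i)-\Lambda'\Delta(N_i)\big)+T\,d[N_1;N_2].
\]
If $C$ is large, then by Lemma \ref{bsg} this is negative at $N_1=N_2=(Z_t|Z_0=z)$ for some $z$. By taking $C_0$ large we may assume $\Lambda'\le\lambda/4$.

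\subsection{Second step: passing to a minimizer}

We now combine the minimization argument of Petridis \cite{petridis} with a fibring inequality of the kind used in \cite{ggmt}. Let $(N_1,N_2)$ minimize $\tau$ among pairs of laws on the support of $Z$, labelled so that $\Delta(N_1)\geq\Delta(N_2)$. Put $N\coloneqq N_1$ and $K\coloneqq\Delta(N)$. The minimum is negative, so
\[
F(N_1)+F(N_2)+T\,d[N_1;N_2]<2\Lambda'K .
\]
This gives $K>0$, $d[N;N]\ll\Lambda K$ and $\Gamma(N)\geq\lambda K/2$, and hence also $\H[N]\ll LK$.

Write
\[
\tau_0(N_1,N_2)\coloneqq(\lambda-\Lambda')(\Delta(N_1)+\Delta(N_2))+T\,d[N_1;N_2],
\]
so that $\tau=\tau_0-\Gamma(N_1)-\Gamma(N_2)$. At the minimizer, $\tau_0\le3\lambda K$. For independent $X,Y$ and a linear map $P$ we have
\[
\H[P(X+Y)]+\H[PX|X+Y]\le\H[PX]+\H[PY],
\]
with equality if $P$ is the identity. Let $N_1,N_2,Y_1,Y_2$ be independent. Apply this to $(N_i,Y_i)$ with the maps $\ell_r$, and to the pairs $(N_1,N_2)$, $(Y_1,Y_2)$ with the difference map. We get
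\begin{multline*}
\tau_0(N_1+Y_1,N_2+Y_2)+\tau_0(N_1|N_1+Y_1,\ N_2|N_2+Y_2)\\
\le\tau_0(N_1,N_2)+\tau_0(Y_1,Y_2).
\end{multline*}
By minimality and \eqref{gammacond}, the second term on the left is at least $\tau_0(N_1,N_2)-\sum_i\Psi(N_i;Y_i)$. Therefore
\begin{equation}\label{petridis}
\tau_0(N_1+Y_1,N_2+Y_2)\le\tau_0(Y_1,Y_2)+\sum_i\big(\H[N_i+Y_i]-\H[Y_i]\big).
\end{equation}
By symmetry, the same holds with $(-N_1,-N_2)$ in place of $(N_1,N_2)$.

\subsection{Final step: repeated doubling}

Let $W_i$ be the independent sum of $a\geq1$ copies of $N_i$ and $b\geq0$ copies of $-N_i$. Put $\psi\coloneqq\sum_i(\H[W_i]-\H[N_i])$. Iterating \eqref{petridis} gives $\tau_0(W_1,W_2)\le\tau_0(N_1,N_2)+\psi$. Lemma \ref{calc}(i) gives $\sum_i|\Gamma(W_i)-\Gamma(N_i)|\le2\psi$. Hence $\tau(W_1,W_2)\le3\psi$ and $\Lambda'\sum_i\Delta(W_i)\le4\Lambda'K+\psi$. Adding these,
\begin{equation}\label{iterate}
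F(W_1)+F(W_2)+T\,d[W_1;W_2]\le4(\psi+\Lambda'K).
\end{equation}
By \eqref{double}, passing from $(a,b)=(a,0)$ to $(2a,0)$ or to $(a,a)$ increases $\psi$ by at most $4d[W_1;W_2]$. It therefore multiplies $\psi+\Lambda'K$ by at most $1+16/T$. Starting from $(1,0)$, we reach $(2^T,2^T)$ in $T+1$ steps, with $\psi\ll\Lambda K$. As $\Lambda\le\lambda\ll L$, this proves \eqref{sm1}. Finally \eqref{iterate} gives $F(W)\ll\Lambda K$, and \eqref{sm2} follows. This proves Theorem \ref{smooth}.

\section{A heat flow argument}\label{bl-sec}

Let $C_1$ be sufficiently large, and put
\[
n\coloneqq\lceil e^{C_1B}\rceil,\qquad m\coloneqq n^{20},\qquad T\coloneqq\lceil200\log_2n\rceil .
\]
Implied constants in this section do not depend on $C_1$. Thus any quantity of size $e^{O(B)}$ or $O(\log n)$ is at most $n^{1/100}$.

\begin{theorem}\label{flow}
Let $N,W,K,\Lambda$ be as in Theorem \ref{smooth}, with this value of $T$. Then
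\[
\H[\ell_sN]-\tfrac12\H[N]\le\frac{h(s)+52\log n}{c}\,\Delta(W)+O(\Lambda K).
\]
\end{theorem}

Put $M\coloneqq\frac12\H[N]$. We write $x\lesssim x'$ for $x\le x'+O(n^{-5}K)$, and $x\approx x'$ if also $x'\lesssim x$. Fix an integer $Q$ with $e^{Ch}\le Q\le e^{O(h)}$ that is divisible by $\det(u_r,u_{r'})$ for all distinct $r,r'\in R$; here $C$ is a large constant. Put $\delta\coloneqq(\log Q)/n$, and let $y_1$ be the least multiple of $\delta$ that is at least $h(s)+51\log n$.

\subsection{First step: a source of noise}

Let $N_i,N_i'$, for $1\le i\le m$, now denote copies of $N$ that are independent of each other and of $W$. Put
\[
X_i\coloneqq\alpha N_i,\qquad U\coloneqq(\beta N_i,\ \alpha N_i',\ \alpha N_i+\beta N_i')_{1\le i\le m}.
\]
The $X_i$ and $U$ together determine all the $N_i,N'_i$. By \eqref{half}, Lemma \ref{coords} and \eqref{sm1},
\begin{equation}\label{source}
\H[X_1,\dots,X_m|U]=4mM-\H[U]\geq m(M-O(\Lambda K)).
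\end{equation}
Any sum of distinct $X_i$ has entropy at most $\H[W]$, since $m\le2^T$. Splitting into coordinates, signs and binary digits, we find for $v_i\in\Z^d$ with $d\le3$ that
\begin{equation}\label{size}
\H\Big[\sum_iv_iX_i\Big]\ll LK\log\big(2+\max_i|v_i|\big).
\end{equation}
We claim also that for $v_i\in\Z^2$,
\begin{equation}\label{absorb}
\H\Big[W+\sum_iv_iX_i\,\Big|\,U\Big]\le\H[W]+n^{-199}K\sum_i|v_i|^2 .
\end{equation}
Given $U$, the vector $v_iX_i$ is a translate of $\alpha(v_i)N_i-\beta(v_i)N_i'$. By Lemma \ref{calc}(ii) and (v), it is enough to prove $\Psi(aN;W)\le2a^22^{-T}\H[W]$ for integers $a$. By symmetry let $a\geq1$. The bound is trivial for $a>2^T$. Otherwise let $Y_j$ be a sum of $j$ independent copies of $N$. The increments $\Psi(N;Y_j)=\H[Y_{j+1}]-\H[Y_j]$ are non-increasing, so $\Psi(N;Y_j)\le\H[W]/j$ for $1\le j\le2^T$. Take $j=\lfloor2^T/a\rfloor$. The sum $W$ contains $a$ independent copies of $Y_j$, so Lemma \ref{calc}(i) and (iii) give $\Psi(aN;W)\le a\H[W]/j$, as required.

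\subsection{Second step: random coefficients and pinning}

A \emph{coefficient} is a random integer vector. Given jointly distributed coefficients $f,g,\dots$, take $m$ independent \emph{samples} $(f_i,g_i,\dots)$ of them, independent of everything else, and put
\[
S_f\coloneqq\sum_{i=1}^mf_iX_i .
\]
This depends linearly on $f$. \emph{For the rest of this section, all entropies involving such sums are conditioned on the samples and on the variable $V$ of the next lemma.}

\begin{lemma}[Pinning]\label{pin}
Let $\mathcal F$ be a family of at most $n^4$ laws on $\Z$, $\Z^2$ or $\Z^3$, with first moments at most $e^{O(L+\log n)}$. There is a discrete variable $V$ determining $U$, with $(X_1,\dots,X_m,V)$ independent of $W$, such that the following hold.
\begin{itemize}
\item[(i)] We have $\I(S_f:S_g)\approx0$ whenever $f,g$ are independent and each consists of one or two independent coefficients with laws in $\mathcal F$.
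\item[(ii)] We have $\H[S_f]\geq M-O(\Lambda K)$ whenever $f$ takes values in $\Z$ and has no atom larger than $m^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{batch} is a tuple of independent coefficients, two for each law in $\mathcal F$. Take a sequence of independent batches. Let $V_j$ consist of $U$ together with the samples and the sums of the first $j$ batches. Let $\eta_j$ be the entropy of the sums of a fresh batch, given its samples and $V_j$. By \eqref{size}, $\eta_0\le n^5K$.

The difference $\eta_j-\eta_{j+1}$ is the conditional mutual information between the sums of two fresh batches. It is at most $n^{-5}K$ for some $j<n^{10}$. Taking $V\coloneqq V_j$ proves (i).

For (ii), take $m$ independent copies of $f$. Their samples form an $m\times m$ matrix. This is singular with probability at most $1/m$, since each row lies in any given hyperplane with probability at most $m^{-2}$. By subadditivity,
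\[
m\H[S_f]\geq(1-1/m)\,\H[X_1,\dots,X_m|V].
\]
The last entropy is at least $\H[X_1,\dots,X_m|U]-j\eta_0$, and the claim follows from \eqref{source}.
\end{proof}

We will use part (i) only $O(n^3y_1^2)$ times in total, almost all of them in Proposition \ref{mono}. The laws involved depend only on $R,s,w,\Sigma,Q,n$, and not on $V$. We take $\mathcal F$ to be the set of these laws. The estimates below are asserted for the parameter values at which they are used. By \eqref{size}, all the entropies that occur are at most $n^{1/10}K$.

\subsection{Third step: gaussian coefficients}

For a positive semidefinite matrix $A$ of size $d\le3$, put $\gamma(A)\coloneqq\lfloor G\rfloor$, where $G$ is a centered gaussian with covariance $A$. Call $A$ \emph{wide} if $A\geq n^{100}I$. Write $f\simeq g$ if the laws of $f,g$ are within $O(n^{-49})$ in total variation.

The entropy of a function of $(W,S_f)$ is an average, over the $m$ samples, of a quantity between $0$ and $(m+1)\H[W]$. So if $f\simeq g$, we may replace $f$ by $g$ in any such entropy at a cost of $O(n^{-5}K)$.

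\begin{lemma}\label{gauss}
Let $A$ be wide, and let the coefficient $g$ be independent of $\gamma(A)$.
\begin{itemize}
\item[(i)] If $g$ can be coupled to lie within distance $n$ of a centered gaussian with covariance $A'$, then $\gamma(A)+g\simeq\gamma(A+A')$.
\item[(ii)] If $P,P'$ are integer matrices with entries of size at most $n^{1/2}$ and $PP'=I$, then $P\gamma(A)\simeq\gamma(PAP^T)$.
\item[(iii)] If $|g|\le n$ and $g$ is uniform modulo a positive integer $p$, then $p\gamma(A)+g\simeq\gamma(p^2A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Translating a gaussian of covariance at least $\sigma^2I$ by $x$ changes its law by $O(|x|/\sigma)$. This gives (i), since $\lfloor G\rfloor+g=\lfloor G+g\rfloor$. Averaging over unit cubes, it also gives $G\simeq\lfloor G\rfloor+\nu$, where $\nu$ is independent and uniform on $[0,1)^d$. Hence
\[
\lfloor PG\rfloor\simeq P\big(\lfloor G\rfloor+P'\lfloor P\nu\rfloor\big),\qquad\lfloor pG\rfloor\simeq p\lfloor G\rfloor+\lfloor p\nu\rfloor .
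\]
A further translation of $G$ by an independent integer vector of size $O(n)$ gives (ii) and (iii).
\end{proof}

Let $f,g,g'$ be independent coefficients and let $\mu\in\Q\setminus\{0\}$. Let $Y$ be either $\mu S_f$ or $W+\mu S_f$. By Lemma \ref{pin}(i),
\begin{equation}\label{incr}
\H[Y+\mu S_g]-\H[Y]\approx\I(S_g:Y+\mu S_g)\geq0 .
\end{equation}
The right side does not increase when a linear map is applied. When $\mu S_{g'}$ is added to $Y$, it increases by at most $\I(S_{g'}:S_f,S_g)\approx0$. Now let $E(A)$ denote either $\H[S_{\gamma(A)}]$ or $\H[W+\mu S_{\gamma(A)}]$. For wide $A$ and $A',A''\geq0$, Lemma \ref{gauss}(i) gives
\begin{equation}\label{concave}
0\lesssim E(A+A'+A'')-E(A+A'')\lesssim E(A+A')-E(A).
\end{equation}

The scalar entropies
\[
\varphi(y)\coloneqq\H\big[S_{\gamma(\sigma_y^2)}\big],\qquad\sigma_y\coloneqq n^{60}e^y,
\]
will measure the growth caused by dilation. By \eqref{concave}, $\varphi$ is non-decreasing up to errors $O(n^{-5}K)$.

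\begin{lemma}\label{phi}
We have $\varphi(y)=M+O(\Lambda K)$ for $|y|\le10\log n$. For $y\geq0$ and $|a|\le\log n$ we have $\varphi(y+a)=\varphi(y)+O(\Lambda K)$.
\end{lemma}

\begin{proof}
The lower bound in the first claim is Lemma \ref{pin}(ii). For the upper bound let $f=\gamma(\sigma_y^2I)$ in $\Z^2$. By Lemma \ref{pin}(i), \eqref{absorb} and \eqref{sm1},
\[
2\varphi(y)\approx\H[S_f]\le\H[W+S_f]\lesssim\H[W]\le2M+O(\Lambda K).
\]
Next let $f=\gamma(\sigma_y^2)$, and let $g$ be independent and uniform on $\{0,\dots,n-1\}$. Lemma \ref{gauss}(iii) gives
\[
\varphi(y+\log n)-\varphi(y)\approx\H[nS_f+S_g]-\H[nS_f].
\]
Increasing $y$ amounts to adding an independent coefficient to $f$. So, as in \eqref{incr}, for $y\geq-\log n$ this increment is $\lesssim\varphi(0)-\varphi(-\log n)\ll\Lambda K$. The second claim follows by monotonicity.
\end{proof}

\subsection{Fourth step: adding noise reduces the deficit}

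Put $\kappa\coloneqq2\log Q=2n\delta$. For $y\geq0$ in $\delta\Z$, define the noise at scale $y$ by
\[
\Xi_y\coloneqq Q^{-\lfloor y/\kappa\rfloor}S_{\gamma(\sigma_y^2\Sigma)} .
\]
As $y$ increases, it spreads out both at the real place and at the primes dividing $Q$.

\begin{proposition}\label{mono}
For $y\in\delta\Z\cap[0,y_1]$ we have $\Delta(W+\Xi_y)\le\Delta(W)+O(n^{-1/2}K)$.
\end{proposition}

\begin{proof}
Write $\Delta(\mu,A)\coloneqq\Delta(W+\mu S_{\gamma(A)})$, where $A$ is a multiple of $\Sigma$ with $A\geq\sigma_0^2\Sigma$. By \eqref{absorb} and Lemma \ref{calc}(i), $\Delta(1,\sigma_0^2\Sigma)\approx\Delta(W)$. We will show that
\begin{align}
\Delta(\mu/p,p^2A)&\lesssim\Delta(\mu,A)&&\text{for primes }p\mid Q,\label{padic}\\
\Delta(\mu,aA)&\le\Delta(\mu,A)+O(n^{-3/4}K)&&\text{for }1\le a\le Q^2.\label{real}
\end{align}
This is enough, since $O(y_1)$ such moves lead from $\Xi_0$ to $\Xi_y$.

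For \eqref{padic}, Proposition \ref{position}(ii) provides a pairing $\{r,r'\}$ for which $b\coloneqq\det(u_r,u_{r'})$ is never divisible by $p$. By \eqref{pair} we may treat each pair separately. Let $v,v'$ be the basis dual to $u_r,u_{r'}$, and let $g,g'$ be independent and uniform on $\{0,\dots,p-1\}$. The integer vector $b(gv+g'v')$ is uniform modulo $p$. Put $Y\coloneqq W+\mu S_{\gamma(A)}$. By Lemma \ref{gauss}(iii), we may replace $W+(\mu/p)S_{\gamma(p^2A)}$ by
\[
Y'\coloneqq Y+\frac{\mu b}p(S_gv+S_{g'}v').
\]
Here $\ell_rY'$ is a function of $(\ell_rY,S_g)$, and $\ell_{r'}Y'$ is a function of $(\ell_{r'}Y,S_{g'})$. Therefore
\[
\I(\ell_rY':\ell_{r'}Y')\le\I(\ell_rY:\ell_{r'}Y)+\I(S_g:S_{g'})+\I(Y:S_g,S_{g'}).
\]
The last two terms are $\approx0$, which proves \eqref{padic}.

For \eqref{real}, let $E(A')$ be the entropy of $W+\mu S_{\gamma(A')}$, and let $E_r(A')$ be the entropy of its image under $\ell_r$. Define $\eps\geq0$ by $(a-1)A=n^2\eps\Sigma$, and put $A_j\coloneqq A+jn\eps\Sigma$. These matrices are wide for $j\geq-n/(2Q^2)$. Fix $0\le j<n$ and put
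\[
J_r\coloneqq E(A_j+\eps\Pi_r)-E(A_j),\qquad n_r\coloneqq\lfloor2w_rn\rfloor .
\]
Since $u_r^T\Pi_ru_r=u_r^T\Sigma u_r$, Lemma \ref{gauss}(ii) gives $E_r(A_{j+1})\approx E_r(A_j+n\eps\Pi_r)$. By \eqref{incr}, data processing and \eqref{concave},
\[
E_r(A_{j+1})-E_r(A_j)\lesssim E(A_j+n\eps\Pi_r)-E(A_j)\le nJ_r+O(n^{-4}K).
\]
In the other direction, start from $A_{j-1}$ and add each $\eps\Pi_r$ a total of $n_r$ times. By \eqref{iso}, all the matrices obtained are at most $A_j$. So \eqref{concave} gives
\[
E(A_j)-E(A_{j-1})\geq\sum_rn_rJ_r-O(n^{-4}K).
\]
Combining these bounds and summing over $j$, we obtain
\[
\sum_r\frac{n_r}n\big(E_r(aA)-E_r(A)\big)\le E(aA)-E(A_{-1})+O(n^{-3}K).
\]
Recall that all entropies are at most $n^{1/10}K$. Replacing $n_r/n$ by $2w_r$ therefore costs $O(n^{-9/10}K)$. By \eqref{concave}, $E(A_0)-E(A_{-1})\lesssim E(A_{j+1})-E(A_j)$ for $-n/(2Q^2)\le j<0$. Averaging over these $j$ gives $E(A_0)-E(A_{-1})\ll Q^2n^{-9/10}K$. This proves \eqref{real}, with $O(n^2)$ uses of Lemma \ref{pin}(i).
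\end{proof}

\subsection{Fifth step: removing $W$}

Put $\psi(y)\coloneqq\H[W+\Xi_y]-\H[\Xi_y]=\I(W:W+\Xi_y)\geq0$.

\begin{lemma}\label{remove}
We have $\Delta(\Xi_y)\lesssim\Delta(W+\Xi_y)+\psi(y)-\psi(y+\kappa)$. Moreover $\psi(y)\ll\Lambda K$ for $0\le y<\kappa$.
\end{lemma}

\begin{proof}
Put $\psi_r\coloneqq\H[\ell_r(W+\Xi_y)]-\H[\ell_r\Xi_y]$, so that
\[
\Delta(W+\Xi_y)-\Delta(\Xi_y)=\sum_r2w_r\psi_r-\psi(y).
\]
Averaging over a pairing, it suffices to prove $\psi(y+\kappa)\lesssim\psi_r+\psi_{r'}$ for $r\neq r'$.

Let $v,v'$ be dual to $u_r,u_{r'}$, and put $\mu\coloneqq Q^{-\lfloor y/\kappa\rfloor}$. Take independent coefficients $f=\gamma(\sigma_y^2q_r)$ and $f'=\gamma(\sigma_y^2q_{r'})$. The integer vector $Q(fv+f'v')$ lies within $e^{O(h)}$ of a gaussian with covariance
\[
A'\coloneqq Q^2\sigma_y^2(q_rvv^T+q_{r'}v'v'^T)\le\tfrac12Q^4\sigma_y^2\Sigma,
\]
where we used $Q\geq e^{Ch}$. Let $g=\gamma(Q^4\sigma_y^2\Sigma-A')$ be independent of $f,f'$. By Lemma \ref{gauss}(i), we may replace $\Xi_{y+\kappa}$ by $\mu(S_fv+S_{f'}v')+(\mu/Q)S_g$. Since $\I(S_g:S_f,S_{f'})\approx0$ and $\I(S_f:S_{f'})\approx0$, data processing and subadditivity give
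\begin{align*}
\psi(y+\kappa)&\lesssim\H[W+\mu(S_fv+S_{f'}v')]-\H[S_f,S_{f'}]\\
&\lesssim\H[\ell_rW+\mu S_f]-\H[S_f]+\H[\ell_{r'}W+\mu S_{f'}]-\H[S_{f'}].
\end{align*}
By Lemma \ref{gauss}(ii), the last line is $\approx\psi_r+\psi_{r'}$.

For $0\le y<\kappa$, \eqref{absorb} gives $\H[W+\Xi_y]\lesssim\H[W]\le2M+O(\Lambda K)$. Since $\sigma_y^2\Sigma\geq n^{100}I$, we also have $\H[\Xi_y]\gtrsim2\varphi(-10\log n)\geq2M-O(\Lambda K)$. This proves the second claim.
\end{proof}

\subsection{Sixth step: the deficit of the noise}

Put $a_r\coloneqq\frac12\log q_r=O(h)$. Then $\sum_r2w_ra_r=c$ by \eqref{iso}, and $\H[\ell_r\Xi_y]\approx\varphi(y+a_r)$ by Lemma \ref{gauss}(ii). It remains to bound $\H[\Xi_y]$.

\begin{lemma}\label{joint}
There are numbers $b_0,\dots,b_3$, independent of $y$ and of size at most $\frac23\log n$, such that $b_1,b_2=O(h)$, $b_3-b_0=O(1)$, $b_1+b_2+b_3-b_0=O(n^{-1/2})$, and
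\[
\H[\Xi_y]\lesssim\varphi(y+b_1)+\varphi(y+b_2)+\varphi(y+b_3)-\varphi(y+b_0).
\]
\end{lemma}

\begin{proof}
We use Selling's decomposition of the reduced form $\Sigma$. Put
\[
t_1\coloneqq\Sigma_{11}-\Sigma_{12},\quad t_2\coloneqq\Sigma_{22}-\Sigma_{12},\quad t_3\coloneqq\Sigma_{12}+\frac1n,\quad\frac1{t_0}\coloneqq\sum_{i=1}^3\frac1{t_i}.
\]
Then $t_1,t_2=e^{O(h)}$ and $1/n\le t_3\le2t_1\le2t_2$, so $t_0\asymp t_3$. Let $G_1,G_2,G_3$ be independent gaussians with variances $t_1,t_2,t_3$, and let $\Theta$ be the covariance of $(G_1+G_3,G_2+G_3,G_3)$. Its upper left block $\Sigma'$ satisfies $\Sigma'\geq\Sigma$ and $\det\Sigma'=1+O(n^{-1/2})$. The variance of the third coordinate given the first two is $t_0$. Hence $t_1t_2t_3=t_0\det\Sigma'$, and
\[
\Theta'\coloneqq\Theta-\operatorname{diag}\big(0,0,(1-1/n)t_0\big)\geq\Theta/n .
\]
In particular $\sigma_y^2\Theta'$ is wide. The numbers $b_i\coloneqq\frac12\log t_i$ for $i=1,2,3$ and $b_0\coloneqq\frac12\log((1-1/n)t_0)$ have the stated sizes.

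Let $g=\gamma(\sigma_y^2\Theta')$ and $f=\gamma(\sigma_{y+b_0}^2)$ be independent. By subadditivity and Lemma \ref{gauss}(ii) and (i),
\[
\sum_{i=1}^3\varphi(y+b_i)\gtrsim\H\big[S_{\gamma(\sigma_y^2\Theta)}\big]\approx\H[S_g+(0,0,S_f)].
\]
By the chain rule, the right side is at least $\H[S_{\gamma(\sigma_y^2\Sigma')}]+\H[S_f|S_g]$. By \eqref{concave} and Lemma \ref{pin}(i), this is $\gtrsim\H[\Xi_y]+\varphi(y+b_0)$.
\end{proof}

\subsection{Final step: summing over the scales}

By monotonicity, we may round the $a_r$ and $b_0$ down, and $b_1,b_2,b_3$ up, to multiples of $\delta$. We then have
\begin{multline*}
\Delta(\Xi_y)\gtrsim\sum_r2w_r\big(\varphi(y+a_r)-\varphi(y)\big)-\sum_{i=1}^2\big(\varphi(y+b_i)-\varphi(y)\big)\\
-\big(\varphi(y+b_3)-\varphi(y+b_0)\big).
\end{multline*}
In the following sums, $y$ runs over $\delta\Z\cap[0,y_1)$. If $a,a'\in\delta\Z$ have size at most $\log n$, then telescoping and Lemma \ref{phi} give
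\[
\delta\sum_y\big(\varphi(y+a)-\varphi(y+a')\big)=(a-a')\big(\varphi(y_1)-M+O(\Lambda K)\big).
\]
The differences $a-a'$ that occur are $O(h)$, and their weighted total is $c+O(n^{-1/2})$. Hence
\[
\delta\sum_y\Delta(\Xi_y)\geq c\,(\varphi(y_1)-M)-O(h\Lambda K).
\]
On the other hand, the terms $\psi(y)-\psi(y+\kappa)$ in Lemma \ref{remove} telescope. With Proposition \ref{mono} this gives
\[
\delta\sum_y\Delta(\Xi_y)\le y_1\Delta(W)+O(\kappa\Lambda K).
\]
Since $\kappa\ll h\asymp c$, we conclude that
\begin{equation}\label{growth}
\varphi(y_1)-M\le\frac{y_1}c\Delta(W)+O(\Lambda K).
\end{equation}

It remains to bring in the slope $s$. Take independent coefficients $f=\gamma(\sigma_0^2\Sigma)$ and $g=\gamma(\sigma_{y_1}^2)$. Then $\E|\ell_sf|\le n^{61}e^{h(s)}\le n^{-50}\sigma_{y_1}$. The translation bound in the proof of Lemma \ref{gauss} gives $\ell_sf+g\simeq g$, and so
\[
\H[\ell_s\Xi_0]\lesssim\H[\ell_sS_f+S_g]\approx\varphi(y_1).
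\]
By Lemma \ref{calc}(i) and Lemma \ref{remove},
\[
\H[\ell_sN]\le\H[\ell_s(W+\Xi_0)]\le\H[\ell_s\Xi_0]+\psi(0)\le\varphi(y_1)+O(\Lambda K).
\]
Together with \eqref{growth}, this proves Theorem \ref{flow}.

\section{Proof of Theorem \ref{main}}\label{main-sec}

Lemma \ref{weights} gives $c\asymp h$. By Lemma \ref{height}, $h(s)/c=hD/c+O(B)$, so the two forms of \eqref{formula} are equivalent. They imply \eqref{sim}, because $B=o(D)$ when $D/h\to\infty$.

We first prove the upper bound in \eqref{formula}. Take $n,T$ as in Section \ref{bl-sec}, so that $T\asymp B$, and put $\lambda_0\coloneqq2(h(s)+52\log n)/c$. Suppose that $\lambda\geq\max(C_0T,\lambda_0)$. Since $\Gamma(N)\le2\H[\ell_sN]-\H[N]$, Theorem \ref{flow} and \eqref{sm2} give
\[
\Gamma(N)\le\lambda_0\Delta(W)+O(\Lambda K)\le\frac{\lambda_0}\lambda\Gamma(N)+O(\Lambda K).
\]
As $\Gamma(N)\geq\lambda K/2$, it follows that $\lambda-\lambda_0\ll\Lambda$. So in every case
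\[
\lambda\le\frac{2h(s)}c+O\left(B\log\left(2+\frac\lambda B\right)\right).
\]
This implies $\lambda\ll h(s)/c+B\ll D+B$, so we may replace $\lambda$ by $D$ in the error term. The upper bound now follows from \eqref{sdlambda}.

For the lower bound we return to the original slopes. Let $C$ be large. We may assume $h(s)\geq2CB$, since otherwise there is nothing to prove. Put $\sigma\coloneqq e^{h(s)-CB}$ and $A\coloneqq\log(\sqrt{2\pi e}\,\sigma)$. Given a bounded pair $(\phi,\Sigma)$, let $G$ be a centered gaussian with covariance $\sigma^2\Sigma$, conditioned on $G^T\Sigma^{-1}G\le\sigma^2L$. Put $Z\coloneqq\lfloor G\rfloor$.

The support of $Z$ has diameter less than $|u_{\phi(s)}|$, so $\pi_{\phi(s)}$ is injective on it. The entropy of $Z$ is at least the differential entropy of $G$. Thus
\[
\H[\pi_{\phi(s)}Z]\geq2A-O(1/L).
\]
For $r\in R$, the integer $u_{\phi(r)}\cdot Z$ has standard deviation at most $\sigma\sqrt{q_r}+e^{O(h)}$. An integer variable of variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$. Hence
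\[
\H[\pi_{\phi(r)}Z]\le A+\tfrac12\log q_r+O(1/L).
\]
A linear change of variables turns $Z$ into a variable with these entropies at the slopes $s$ and $r$ themselves.

Such examples can be combined. If $Z,Z'$ are independent and $t\in\Q$ avoids a finite set, then $\H[\pi_r(Z+tZ')]=\H[\pi_rZ]+\H[\pi_rZ']$ for all $r\in R\cup\{s\}$. So \eqref{sdef} remains true when each entropy is replaced by its weighted average over finitely many examples. Averaging as in Proposition \ref{position}(i), we get
\[
\SD(R;s)\geq\frac{2A-O(1/L)}{A+c/2+O(1/L)}.
\]
Therefore $1/(2-\SD(R;s))\geq A/c-O(1)=h(s)/c-O(B)$. This completes the proof of part (i).

For part (ii), let $R=\{0,1,\infty,a\}$ with $a$ a large integer, so that $c\geq\frac12\log a$. Put $d\coloneqq\lfloor\eta\log a\rfloor$ for a small fixed $\eta>0$. At most $(2^{d+1}+1)^{2d+2}\le e^{10d^2}$ slopes have complexity at most $d$. So some integer $s\notin R$ in $[e^{11d^2},2e^{11d^2}]$ has $D>d$. By Lemma \ref{height}, $D\asymp h\asymp B$. Li's bound \eqref{li} gives
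\[
\frac1{2-\SD(R;s)}\geq\frac d{17},\qquad\text{whereas}\qquad\frac{h(s)}c\le24\eta d .
\]
For $\eta=10^{-3}$, the first quantity is more than twice the second, and their difference is $\gg B$. This proves part (ii).

\begin{thebibliography}{99}

\bibitem{bcct} J. Bennett, A. Carbery, M. Christ, T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008), 1343--1415.

\bibitem{bourgain} J. Bourgain, \emph{On the dimension of Kakeya sets and related maximal inequalities}, Geom. Funct. Anal. 9 (1999), 256--282.

\bibitem{cc} E. Carlen, D. Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. 19 (2009), 373--405.

\bibitem{cll} E. Carlen, E. Lieb, M. Loss, \emph{A sharp analog of Young's inequality on $S^N$ and related entropy inequalities}, J. Geom. Anal. 14 (2004), 487--520.

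\bibitem{gdm} B. Georgiev, J. G\'omez-Serrano, T. Tao, A. Z. Wagner, \emph{Mathematical exploration and discovery at scale}, arXiv:2511.02864.

\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners, T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. 201 (2025), 515--549.

\bibitem{green} B. Green, I. Z. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, arXiv:1712.02108.

\bibitem{kt1} N. H. Katz, T. Tao, \emph{Bounds on arithmetic projections, and applications to the Kakeya conjecture}, Math. Res. Lett. 6 (1999), 625--630.

\bibitem{kt2} N. H. Katz, T. Tao, \emph{New bounds for Kakeya problems}, J. Anal. Math. 87 (2002), 231--263.

\bibitem{li} E. Li, \emph{A proof of Tao's conjecture on sum-difference exponents and rational complexity}, arXiv:2612.38451.

\bibitem{maculan} M. Maculan, \emph{Height on GIT quotients and Kempf--Ness theory}, arXiv:1411.6786.

\bibitem{montanari} A. Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. 19 (2008), 385--403.

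\bibitem{petridis} G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012), 721--733.

\bibitem{pz} C. Pohoata, D. Zakharov, \emph{Generalized arithmetic Kakeya}, preprint, 2024.

\bibitem{rt} P. Raghavendra, N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA 2012, 373--387.

\bibitem{shin} T. Shin, \emph{A Gaussian lower bound construction for the sum-difference constant}, arXiv:2612.36044.

\bibitem{tao-entropy} T. Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. 19 (2010), 603--639.

\bibitem{tao} T. Tao, \emph{Sum-difference exponents for boundedly many slopes, and rational complexity}, arXiv:2511.15135.

\bibitem{zhang} S. Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. 104 (1996), 77--105.

\bibitem{zong} Y. Zong, \emph{Sum-difference entropy and the classical value of repeated GHZ}, arXiv:2612.32114.

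\end{thebibliography}

\end{document}
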